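\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\C}{\mathsf{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\up}{{\uparrow}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\val}[1]{\langle #1\rangle}

\title{A Short Proof of the Characterization of\\ Complete Intersection-Type Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dezani-Ciancaglini, Honsell and Alessi determined which \emph{intersection-type theories} give complete type assignment systems for the inference semantics, for the simple semantics and for the F-semantics. We give a short, self-contained proof of all three characterizations.

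Our countermodel is still made of filters of types, but we show that it is a model before comparing it with the type assignment system. Soundness can then do the work of the Generation Lemma. One construction serves the three semantics, and the condition for the F-semantics is read off, in both directions, from a formula for the value of $\lambda y.xy$. The proof needs no domain theory, no admissible structural rules, and no inversion of typings of applications or abstractions.
\end{abstract}

\section{Introduction}

Intersection types \cite{CD80} have an evident reading as sets: a type is a subset of an applicative structure, $\cap$ is intersection, and $\leq$ is inclusion. Barendregt, Coppo and Dezani-Ciancaglini \cite{BCD83} proved their system complete for this reading by building a model out of filters of types. Many other preorders on types have been used since, and for each of them the question of \emph{completeness} arises again.

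The answer depends on the meaning of the arrow. The type $A\to B$ denotes those members of a \emph{functionality set} $\Phi$ which send $A$ into $B$. In the \emph{simple semantics} $\Phi$ is the whole structure. In the \emph{F-semantics} it consists of the values of abstractions. The \emph{inference semantics}, after Mitchell \cite{Mit88}, allows any set between these two. Dezani-Ciancaglini, Honsell and Alessi \cite{DHA} characterized the complete theories in each case by conditions on the preorder alone. Their result is Theorems \ref{inference}, \ref{simple} and \ref{fsem} below.

The proof in \cite{DHA} starts from a Generation Lemma, which inverts the typing rules. This lemma, with some admissible structural rules, identifies the value of a term in the filter structure with the set of its types. A representation of application by step functions then gives the semantic form of the abstraction rule. For the F-semantics the proof goes on to develop an inductive predicate on types, builds and verifies a second interpretation, and returns three more times to the analysis of derivations.

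We keep the filters and dispense with these steps, by means of two observations.

First, one can check that filters form a legitimate interpretation without mentioning derivations. After that, every passage from a derivation to a fact about filters is an instance of soundness. The opposite passage applies the typing rules forwards and takes a few lines. The only inversion left is the trivial one for variables.

Secondly, $\eta$-expansion has a simple effect on a filter that represents a function: it keeps the arrow types, together with the type of all abstractions if there is one, and forgets the other generators. The condition for the F-semantics says exactly that nothing is lost in this way. Thus a single formula proves both its necessity and its sufficiency.

Sections \ref{theories} and \ref{structures} fix the definitions, which are those of the preprint \cite{DHA}. Section \ref{filters} proves two lemmas on filters. Section \ref{main} constructs the countermodel and derives the three characterizations. Section \ref{final} discusses earlier work and the restriction to $\lambda$-models.

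\section{Type theories and their assignment systems}\label{theories}

\begin{definition}[Type theories]
Let $\C$ be a set of \emph{atoms}. It may contain one of the special atoms $\Omega$ and $\nu$, but not both. The \emph{types} are given by
\[\T=\C\mid\T\to\T\mid\T\cap\T.\]
A \emph{type theory} is a preorder $\leq$ on $\T$ in which $A\cap B$ is a greatest lower bound of $A$ and $B$, and which satisfies $A\leq\Omega$ if $\Omega\in\C$, and $A\to B\leq\nu$ if $\nu\in\C$.
\end{definition}

\begin{notation}
A type theory is fixed throughout, and $\sim$ is the equivalence induced by $\leq$. The letter $\psi$ ranges over atoms, and $\cap$ binds more tightly than $\to$. Intersections of types are finite and non-empty. \emph{A clause that mentions $\Omega$ or $\nu$ is to be omitted when that atom is absent.} We write $\K$ for the set consisting of all arrow types and $\nu$.
\end{notation}

\begin{definition}[Strict and natural theories]
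Consider the following properties, each required for all types.
\[
\begin{array}{ll}
(\to\text{-}\cap)&(A\to B)\cap(A\to B')\leq A\to B\cap B'\\[2pt]
(\eta)&A'\leq A\text{ and }B\leq B'\text{ imply }A\to B\leq A'\to B'\\[2pt]
(\Omega\text{-lazy})&A\to B\leq\Omega\to\Omega
\end{array}
\]
The theory is \emph{strict} if $\Omega\notin\C$ and the first two hold. It is \emph{natural} if $\Omega\in\C$ and all three hold.
\end{definition}

\begin{definition}[Type assignment]
A \emph{basis} $\Gamma$ is a set of statements $x{:}A$ about distinct variables. In $\Gamma,x{:}A$ the new statement replaces any earlier one about $x$. (With finite bases and terms up to renaming, one may choose $x$ fresh instead.) Judgments $\Gamma\vdash M:A$ about untyped $\lambda$-terms are derived by these rules.
\[
(\mathrm{Ax})\ \frac{x{:}A\in\Gamma}{\Gamma\vdash x:A}\qquad
(\mathrm{Ax}\text{-}\Omega)\ \ \Gamma\vdash M:\Omega\qquad
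(\mathrm{Ax}\text{-}\nu)\ \ \Gamma\vdash\lambda x.M:\nu
\]
\[
({\to}\mathrm I)\ \frac{\Gamma,x{:}A\vdash M:B}{\Gamma\vdash\lambda x.M:A\to B}\qquad
({\to}\mathrm E)\ \frac{\Gamma\vdash M:A\to B\quad\Gamma\vdash N:A}{\Gamma\vdash MN:B}
\]
\[
({\cap}\mathrm I)\ \frac{\Gamma\vdash M:A\quad\Gamma\vdash M:B}{\Gamma\vdash M:A\cap B}\qquad
(\leq)\ \frac{\Gamma\vdash M:A\quad A\leq B}{\Gamma\vdash M:B}
\]
\end{definition}

\section{Applicative structures for interpreting terms}\label{structures}

\begin{definition}[$\lambda$-applicative structures]\label{structure}
A \emph{$\lambda$-applicative structure} is a set $\D$ with a binary operation $\cdot$ and a value $\sem M_\rho\in\D$ for each term $M$ and each \emph{environment} $\rho$, that is, each map from variables to $\D$. It is \emph{compositional} if
\begin{enumerate}
\item $\sem{MN}_\rho=\sem M_\rho\cdot\sem N_\rho$;
\item $\sem{\lambda x.M}_\rho=\sem{\lambda y.M[x:=y]}_\rho$ when $y$ is not free in $M$;
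\item $\sem{\lambda x.M}_\rho=\sem{\lambda x.N}_\rho$ whenever $\sem M_{\rho[x:=d]}=\sem N_{\rho[x:=d]}$ for all $d\in\D$.
\end{enumerate}
\end{definition}

\begin{definition}[Good environments]
An environment $\rho$ is \emph{good} if $\sem x_\rho=\rho(x)$ for every variable $x$, and some two terms have different values under $\rho$.
\end{definition}

\section{Filters and the values of terms}\label{filters}

\begin{definition}[Filter structure]\label{filter}
A \emph{filter} is a set of types that contains $\Omega$ and is closed upwards and under $\cap$. Thus $\emptyset$ is a filter when $\Omega\notin\C$. Let $\F$ be the set of filters, let $\up S$ be the least filter containing $S$, and put $\up A=\up\{A\}$. For filters $X,Y$ and environments $\rho$ in $\F$ define
\begin{align*}
X\cdot Y&=\up\{B\mid A\to B\in X\text{ for some }A\in Y\},\\
\val x_\rho&=\rho(x),\\
\val{MN}_\rho&=\val M_\rho\cdot\val N_\rho,\\
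\val{\lambda x.M}_\rho&=\up\bigl(\{A\to B\mid B\in\val M_{\rho[x:=\up A]}\}\cup\{\nu\}\bigr).
\end{align*}
A basis $\Gamma$ determines the environment $\rho_\Gamma(x)=\up\{A\mid x{:}A\in\Gamma\}$.
\end{definition}

We refer to the members of $S$ as the \emph{generators} of $\up S$. If $S\neq\emptyset$, then $\up S$ consists of the types that lie above some intersection of generators.

\begin{lemma}[Reading back]\label{readback}
If $A\in\val M_{\rho_\Gamma}$, then $\Gamma\vdash M:A$. The converse holds when $M$ is a variable.
\end{lemma}

\begin{proof}
By $(\mathrm{Ax}\text{-}\Omega)$, $({\cap}\mathrm I)$ and $(\leq)$, the types derivable for $M$ from $\Gamma$ form a filter. So it suffices to derive the generators of $\val M_{\rho_\Gamma}$. We use induction on $M$, for all $\Gamma$. For a variable use $(\mathrm{Ax})$. For an application use the induction hypothesis and $({\to}\mathrm E)$. For an abstraction use $(\mathrm{Ax}\text{-}\nu)$, or else the induction hypothesis and $({\to}\mathrm I)$, noting that $\rho_\Gamma[x:=\up A]=\rho_{\Gamma,x:A}$.

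A derivation of $\Gamma\vdash x:A$ can use only $(\mathrm{Ax})$, $(\mathrm{Ax}\text{-}\Omega)$, $({\cap}\mathrm I)$ and $(\leq)$. None of these leads out of the filter $\rho_\Gamma(x)$.
\end{proof}

\begin{definition}[Functional filters]
A filter is \emph{functional} if it contains $\Omega\to\Omega$ in case $\Omega\in\C$, and contains $\nu$ in case $\nu\in\C$. If neither atom is present, every filter is functional. For any filter $X$ put
\[X^\circ=\up\{E\in\K\mid E\in X\}\subseteq X.\]
\end{definition}

\begin{lemma}[$\eta$-expansion]\label{eta}
Let the theory be strict or natural.
\begin{enumerate}
\item Every filter that meets $\K$ is functional. Every filter $X=\val{\lambda x.M}_\rho$ is functional and satisfies $X^\circ=X$.
\item If $X$ is functional, then $X\cdot\up A=\{B\mid A\to B\in X\}$.
\item If $\rho(x)$ is functional, then $\val{\lambda y.xy}_\rho=\rho(x)^\circ$.
\end{enumerate}
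\end{lemma}

\begin{proof}
(1) The first claim follows from $(\Omega\text{-lazy})$ and $A\to B\leq\nu$. The value of an abstraction contains $\nu$ by definition, and contains $\Omega\to\Omega$ because every filter contains $\Omega$. All its generators lie in $\K$, so it equals $X^\circ$.

(2) By $(\eta)$, the set on the right is exactly the set of generators of $X\cdot\up A$. It is already a filter. Indeed, it is closed upwards by $(\eta)$ and under $\cap$ by $(\to\text{-}\cap)$, and it contains $\Omega$ because $\Omega\to\Omega\leq A\to\Omega$.

(3) The generators of $\val{\lambda y.xy}_\rho$ are $\nu$, which lies in $\rho(x)$, and the types $A\to B$ with $B\in\rho(x)\cdot\up A$. By (2), the latter are the arrow types in $\rho(x)$.
\end{proof}

\section{Completeness for the set-theoretic semantics}\label{main}

\begin{definition}[Interpretations]
An \emph{interpretation} consists of a $\lambda$-applicative structure $\D$, a set $\Phi\subseteq\D$ containing every value $\sem{\lambda x.M}_\rho$, and a subset $\V(\psi)\subseteq\D$ for each atom $\psi\neq\Omega,\nu$. Types denote the sets
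\[
\sem\Omega=\D,\qquad\sem\nu=\Phi,\qquad\sem\psi=\V(\psi),\qquad\sem{A\cap B}=\sem A\cap\sem B,
\]
\[
\sem{A\to B}=\{d\in\Phi\mid d\cdot e\in\sem B\text{ for all }e\in\sem A\}.
\]
The interpretation is \emph{admissible} if the following hold for all types, terms and variables, and all good $\rho$.
\begin{itemize}
\item[(G1)] If $d\in\sem A$, then $\rho[x:=d]$ is good.
\item[(G2)] If $\sem M_{\rho[x:=d]}\in\sem B$ for all $d\in\sem A$, then $\sem{\lambda x.M}_\rho\in\sem{A\to B}$.
\item[(G3)] If $A\leq B$, then $\sem A\subseteq\sem B$.
\end{itemize}
An admissible interpretation is \emph{simple} if $\Phi=\D$. It is an \emph{F-interpretation} if $\Phi$ is exactly the set of values of abstractions and, for all good $\rho$,
\begin{itemize}
\item[(GF)] if $\rho(x)\in\sem A\cap\Phi$, then $\sem{\lambda y.xy}_\rho\in\sem A$.
\end{itemize}
\end{definition}

In the terminology of \cite{DHA}, (G1) and (G2) express goodness, (G3) agreement with the theory, and (GF) the additional requirement of F-goodness.

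\begin{definition}[Validity and adequacy]
An environment $\rho$ \emph{satisfies} $\Gamma$ if $\sem x_\rho\in\sem B$ for all $x{:}B\in\Gamma$. The judgment $\Gamma\vdash M:A$ \emph{holds} in an interpretation if $\sem M_\rho\in\sem A$ for every good $\rho$ satisfying $\Gamma$. It is \emph{valid} in the inference semantics, the simple semantics or the F-semantics if it holds, respectively, in all admissible interpretations, all simple interpretations or all F-interpretations. The theory is \emph{adequate} for a semantics if every valid judgment is derivable.
\end{definition}

Here one may range over all $\lambda$-applicative structures, as \cite{DHA} does, or over the compositional ones only. We prove the characterizations of adequacy for both readings at once: the valid judgments that we exhibit are valid in the wider sense, and our countermodels are compositional. Soundness needs the first clause of compositionality. Once that clause is assumed, adequacy is the same as completeness.

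\begin{proposition}[Soundness]\label{sound}
A derivable judgment holds in every admissible interpretation that satisfies $\sem{MN}_\rho=\sem M_\rho\cdot\sem N_\rho$.
\end{proposition}

\begin{proof}
Use induction on the derivation. The axioms and $({\cap}\mathrm I)$ hold by definition, $({\to}\mathrm E)$ by the assumed equation, and $(\leq)$ by (G3). For $({\to}\mathrm I)$, let $\rho$ be good and satisfy $\Gamma$. For each $d\in\sem A$, the environment $\rho[x:=d]$ is good by (G1) and satisfies $\Gamma,x{:}A$. Now apply the induction hypothesis and (G2).
\end{proof}

\begin{proposition}\label{necessary}
A theory that is adequate for any one of the three semantics is strict or natural.
\end{proposition}

\begin{proof}
Suppose that $\sem A\subseteq\sem B$ in all admissible interpretations. Then $x{:}A\vdash x:B$ is valid, hence derivable, and Lemma \ref{readback} gives $A\leq B$. The inclusions required by $(\to\text{-}\cap)$ and $(\eta)$ follow from the definition of $\sem{A\to B}$, using (G3) for the premises of $(\eta)$. The inclusion required by $(\Omega\text{-lazy})$ holds because $\sem{\Omega\to\Omega}=\Phi$.
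\end{proof}

We now construct the countermodel. In $\F$ an environment may give all terms the same value, and so fail to be good. To prevent this we attach a bit to each filter. The bit has no other purpose.

\begin{definition}[Canonical structure]\label{canonical}
For a map $\sigma$ from variables to $\{0,1\}$, put
\[|x|_\sigma=\sigma(x),\qquad|MN|_\sigma=1-|M|_\sigma,\qquad|\lambda x.M|_\sigma=1-|M|_{\sigma[x:=0]}.\]
The \emph{canonical structure} is $\F\times\{0,1\}$, with environments written as pairs $(\rho,\sigma)$, and with
\[(X,a)\cdot(Y,b)=(X\cdot Y,\,1-a),\qquad\sem M_{(\rho,\sigma)}=(\val M_\rho,\,|M|_\sigma).\]
\end{definition}

Every environment is good, since $|xx|_\sigma\neq|x|_\sigma$. Note also that $|\lambda y.xy|_\sigma=\sigma(x)$. The structure is compositional. Clause (1) of Definition \ref{structure} holds by definition. The value of $\lambda x.M$ is computed from the function $d\mapsto\sem M_{(\rho,\sigma)[x:=d]}$ alone, which gives clause (3). As for any recursion of this form, induction on terms shows that values depend only on the free variables and are unaffected by renaming bound ones, which gives clause (2).

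\begin{proposition}[The countermodel]\label{model}
Let the theory be strict or natural. Let $\Psi$ be a set of functional filters that contains all filters meeting $\K$ and all filters $\val{\lambda x.M}_\rho$. Let $\I_\Psi$ be the canonical structure with
\[\Phi=\Psi\times\{0,1\},\qquad\V(\psi)=\{(X,a)\mid\psi\in X\}.\]
Then:
\begin{enumerate}
\item $\sem A=\{(X,a)\mid A\in X\}$ for every type $A$;
\item $\I_\Psi$ is admissible;
\item $\Gamma\vdash M:A$ is derivable iff it holds in $\I_\Psi$, iff $A\in\val M_{\rho_\Gamma}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Use induction on $A$. The cases of ordinary atoms, of $\Omega$ and of intersections are immediate. If $\nu\in\C$, the hypotheses on $\Psi$ say that it consists of the filters containing $\nu$, which settles the case of $\nu$.

Consider $A\to B$. If $A\to B\in X$, then $X\in\Psi$, and $B\in X\cdot Y$ whenever $A\in Y$. So $(X,a)\in\sem{A\to B}$ by the induction hypothesis. Conversely, let $(X,a)\in\sem{A\to B}$. Then $X$ is functional, and applying $(X,a)$ to $(\up A,0)\in\sem A$ gives $B\in X\cdot\up A$. Hence $A\to B\in X$ by Lemma \ref{eta}(2).

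(2) Condition (G1) holds because all environments are good, and (G3) follows from (1). For (G2), take $d=(\up A,0)$ in its premise. This gives $B\in\val M_{\rho[x:=\up A]}$, so $A\to B$ is a generator of $\val{\lambda x.M}_\rho$. Now apply (1).

(3) A derivable judgment holds in $\I_\Psi$, by (2) and soundness. If the judgment holds in $\I_\Psi$, evaluate it at $(\rho_\Gamma,0)$, which satisfies $\Gamma$ by (1). This gives $A\in\val M_{\rho_\Gamma}$. Lemma \ref{readback} closes the cycle.
\end{proof}

It remains to choose $\Psi$ for each semantics.

\begin{theorem}[Inference semantics]\label{inference}
A type theory is adequate for the inference semantics iff it is strict or natural.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{necessary}. For sufficiency let $\Psi$ be the set of all functional filters. By Lemma \ref{eta}(1), Proposition \ref{model} applies. A valid judgment holds in $\I_\Psi$ and is therefore derivable.
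\end{proof}

\begin{theorem}[Simple semantics]\label{simple}
A type theory is adequate for the simple semantics iff it is strict with $\nu\notin\C$, or natural with $\Omega\leq\Omega\to\Omega$.
\end{theorem}

\begin{proof}
The condition says that the theory is strict or natural and that the least filter $\up\emptyset$, hence every filter, is functional. If it holds, take $\Psi=\F$ in Proposition \ref{model}. Then $\I_\Psi$ is simple, so valid judgments are derivable.

Conversely, an adequate theory is strict or natural by Proposition \ref{necessary}. Let $E$ be $\Omega\to\Omega$ or $\nu$, whichever is in the language. In a simple interpretation $\sem E=\Phi=\D$. So $\emptyset\vdash x:E$ is valid, hence derivable, and $E\in\up\emptyset$ by Lemma \ref{readback}.
\end{proof}

\begin{definition}[F-type theories]
A strict or natural theory is an \emph{F-type theory} if one of the following holds.
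\begin{enumerate}
\item $\nu\notin\C$, and every type $\psi\cap(A\to B)$ is equivalent to an intersection of arrow types.
\item $\nu\in\C$, and for every atom $\psi$ either $\nu\leq\psi$, or $\psi\cap\nu$ is equivalent to an intersection of arrow types.
\end{enumerate}
\end{definition}

The two cases amount to one condition:
\begin{equation}\tag{F}
\text{for all $\psi\in\C$ and $E\in\K$, the type $\psi\cap E$ is equivalent to an intersection of members of $\K$.}
\end{equation}
Without $\nu$ this is (1). With $\nu$, every member of $\K$ is below $\nu$. So (2) is the instance $E=\nu$ of (F), and the other instances follow from $\psi\cap E\sim(\psi\cap\nu)\cap E$.

\begin{theorem}[F-semantics]\label{fsem}
A type theory is adequate for the F-semantics iff it is an F-type theory.
\end{theorem}

\begin{proof}
($\Rightarrow$) The theory is strict or natural by Proposition \ref{necessary}. Let $A=\psi\cap E$ with $E\in\K$. In every interpretation $\sem A\subseteq\Phi$. So by (GF) the judgment $x{:}A\vdash\lambda y.xy:A$ is valid, hence derivable. Apply Proposition \ref{model}(3), with $\Psi$ the set of all functional filters, and then Lemma \ref{eta}(3). Since $\up A$ contains $E$, it is functional, and we obtain
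\[A\in\val{\lambda y.xy}_{\rho_{\{x:A\}}}=(\up A)^\circ.\]
Thus $A$ lies above an intersection of members of $\K$, each of which lies above $A$. This is (F).

($\Leftarrow$) Let $\Psi$ be the set of all filters $\val{\lambda x.M}_\rho$. They are functional by Lemma \ref{eta}(1). To apply Proposition \ref{model}, we must show that every filter $X$ containing some $E\in\K$ belongs to $\Psi$.

The arrow types in $X$ lie in $X^\circ$ by definition. If $\psi\in X$, then $\psi\cap E\in X$, so (F) gives $\psi\cap E\in X^\circ$, and hence $\psi\in X^\circ$. Every type is an intersection of atoms and arrow types, so $X=X^\circ$. By Lemma \ref{eta}(1) and (3), $X$ is a value of $\lambda y.xy$, as required.

Finally, let $(X,a)\in\Phi$. In any environment sending $x$ to $(X,a)$, Lemma \ref{eta}(3) and (1) show that $\lambda y.xy$ has the value $(X^\circ,a)=(X,a)$. This proves both that every member of $\Phi$ is the value of an abstraction and that (GF) holds. So $\I_\Psi$ is an F-interpretation, and valid judgments are derivable by Proposition \ref{model}(3).
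\end{proof}

\section{Related work and concluding remarks}\label{final}

The three characterizations are due to Dezani-Ciancaglini, Honsell and Alessi \cite{DHA}, whose proof is the closest to ours. Filters, and the equation of Proposition \ref{model}(1), go back to \cite{BCD83}; filter structures over general theories were developed in \cite{CDHL84}. Lemma \ref{readback} is one inclusion of the familiar theorem that the value of a term is its set of types. Lemma \ref{eta}(2) appears in \cite{DHA}. So do the test judgments in our necessity proofs, and the idea of exhibiting a filter as the value of $\lambda y.xy$. The behaviour of type preorders under $\eta$-reduction and $\eta$-expansion is studied in \cite{ABD06}.

Our contribution is the route between these ingredients. The treatments known to us, including the textbook account in \cite[Part III]{BDS13}, base the connection between filters and typing on an inversion lemma. Here the connection, in the form of Proposition \ref{model}(3), comes out of the completeness argument itself. The formula of Lemma \ref{eta}(3) then replaces the separate syntactic development for the F-semantics.

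The bit in Definition \ref{canonical} also settles a small point left unchecked in the preprint \cite{DHA}. The environment obtained there from a basis need not be good: in a strict theory, one undeclared variable gives every term the value $\emptyset$.

Other completeness proofs cover particular systems. Hindley \cite{Hin82} used a term model for the simple semantics, and Yokouchi \cite{Yok94} a modified term model for the F-semantics. Dezani-Ciancaglini and Margaria \cite{DM86} gave a criterion for F-completeness in terms of typing judgments.

It is remarked in \cite{DHA} that adequacy persists over models of a possibly restricted $\lambda$-calculus, provided that the filter structure is such a model. Our argument retains this feature. Let $R$ be a set of $\beta$-redexes containing all those of the form $(\lambda x.M)y$; examples are full $\beta$ and call-by-value $\beta$. A \emph{$\lambda_R$-model} is a compositional structure in which each redex in $R$ has the value of its contractum.

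\begin{corollary}
Suppose that $\val{\cdot}_\rho$ equates each redex in $R$ with its contractum whenever $\rho$ avoids the value $\emptyset$. Then the conditions of Theorems \ref{inference}, \ref{simple} and \ref{fsem} imply the corresponding adequacy over $\lambda_R$-models. This applies to all judgments if $\Omega\in\C$, and otherwise to those whose basis declares every free variable of the subject.
\end{corollary}

\begin{proof}
If all types are equivalent, every such judgment is derivable, by $(\mathrm{Ax}\text{-}\Omega)$ or by induction on the subject. Otherwise there are at least two non-empty filters. The value of $\lambda x.x$ acts on the non-empty filters as the identity, and that of $\lambda x.\lambda z.z$ as a constant. So these values differ, and the bit is unnecessary.

Take $\D=\F$. Keep $\val M_\rho$ when $\rho$ avoids $\emptyset$, and give every term the value $\T$ in all other environments. Since $\T\cdot\T=\T$, this is a $\lambda_R$-model, and its good environments are exactly those avoiding $\emptyset$.

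The sufficiency proofs now apply to this structure, with ``value of an abstraction'' understood in it. Condition (G1) holds because $\emptyset\notin\sem A$. The additional value $\T$ meets $\K$, so it is functional, and it satisfies $\T^\circ=\T$ under (F). In the last step, replace any empty values of $\rho_\Gamma$ by $\T$. This does not affect the free variables of the subject.
\end{proof}

When $\Omega\in\C$ the conditions also remain necessary, because a smaller class of structures validates more judgments. In particular, for theories with $\Omega$ whose filter structure is a $\lambda$-model, all three theorems hold unchanged over $\lambda$-models.

\end{document}
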